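# A short proof of Ruelle's theorem on the susceptibility function of a Markov interval map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruelle proved that an analytically expanding interval map with full branches and quadratic critical points has a unique absolutely continuous invariant probability measure. He also proved that its susceptibility function is meromorphic in $\mathbb C$ with no pole at $1$. We give a short, self-contained proof. After the interval is unfolded to a circle, every part of the theorem follows from the invertibility of a single operator $1-T$, with $T$ compact. The invertibility comes from a $2\times2$ matrix of residues and Rolle's theorem.

## 1. Introduction

### The theorem

Let $I=[-1,1]$ and let $f:I\to I$ be real analytic. Suppose that there are points $-1=c_0<c_1<\dots<c_m=1$, with $m\ge2$, such that $f(c_j)=(-1)^{j+1}$. Suppose also that $f'$ vanishes only at $c_1,\dots,c_{m-1}$, and that $f''\neq0$ at these points.

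Let $\omega:I\to I$ be a real analytic increasing homeomorphism whose critical points are exactly $\pm1$, with $\omega''(\pm1)\ne0$. An example is $\omega(y)=\sin(\pi y/2)$. Every change of variable allowed in [R1] has these properties. Put
$$\psi_j=\omega^{-1}\circ\big(f|_{[c_{j-1},c_j]}\big)^{-1}\circ\omega:\ I\to I\qquad(1\le j\le m).$$

**Assumption A.** There is a bounded connected open set $U\subset\mathbb C$ containing $I$ such that each $\psi_j$ extends continuously to $\overline U$, holomorphically in $U$, with $\psi_j(\overline U)\subset U$.

**Theorem** (Ruelle [R1]). *Under these hypotheses, $f$ has a unique absolutely continuous invariant probability measure $\rho$. If $X$ is real analytic on $I$ and $A\in C^1(I)$, then*
$$\Psi(\lambda)=\sum_{n\ge0}\lambda^n\int_I X\,(A\circ f^n)'\,d\rho$$
*converges for small $|\lambda|$ and extends to a meromorphic function in $\mathbb C$ with no pole at $\lambda=1$.*

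### Previous proofs

Ruelle works on the interval, in the coordinate given by $\omega$, with two transfer operators $\mathcal L$ and $\mathcal L_0$. His proof has four stages.

1. He proves a Perron–Frobenius theorem, with a spectral gap, for $\mathcal L$.
2. He expands the branches $\psi_j$ to second or third order at the endpoints, and deduces that two subspaces defined by boundary conditions are invariant.
3. He constructs singular eigenfunctions of $\mathcal L_0$.
4. He splits $\Psi$ into polar and regular parts, according to the parity of $m$, and shows that a residue at $\lambda=1$ vanishes.

Jiang and Ruelle [JR] use the same scheme for mixing, analytically expanding, postcritically finite unimodal maps, and exclude poles on the whole unit circle. Later papers treat related questions: piecewise expanding maps [B1], Misiurewicz maps [R2], and fractional susceptibility functions [BS]. I know of no proof of the theorem above that is simpler than the one in [R1] and [JR].

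### What is new

The contribution is the proof, which needs none of these four stages.

On the interval, $1$ is an eigenvalue of $\mathcal L_0$, and the eigenfunction is a primitive of the invariant density. On a circle such a primitive is not periodic, and there is no boundary. We therefore pass to a circle, and we allow simple poles at two points in the function space. The analogue $T$ of $\mathcal L_0$ is then compact and does not have the eigenvalue $1$.

This fact gives the existence of $\rho$, its uniqueness, and the assertion about $\Psi$. No spectral gap, mixing property or distortion estimate is proved or quoted. The whole proof occupies Sections 2–4. Section 5 is a complement that locates the poles in the closed unit disc.

Several ingredients are borrowed. The cosine substitution goes back to Ulam and von Neumann [UN]; see [J] for its use with nonlinear maps. The circle map is an instance of the external map of Douady and Hubbard [DH]. Compactness of transfer operators on holomorphic functions is as in [R0]. The two operators, the derivative relation between them, and their role in $\Psi$ come from [R1]. A resolvent formula for $\Psi$ appears in [B1], and singularities are built into the Banach space in [R2]. For smooth expanding circle maps, the absence of a boundary is the familiar reason why there is no pole at $1$ [B2, §2].

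### Tools

Besides Montel's theorem and the fact that ergodic measures are extreme points, we use two textbook results.

**Schwarz–Pick** [M, Theorem 2.11]. A bounded domain $U\subset\mathbb C$ has a hyperbolic metric $\eta(z)|dz|$, with $\eta$ continuous and positive. If $\psi:U\to U$ is holomorphic and not onto, then $\eta(\psi(z))\,|\psi'(z)|<\eta(z)$ for all $z\in U$.

**Riesz** [DS, §VII.4]. If $T$ is a compact operator on a complex Banach space, then $(1-\lambda T)^{-1}$ is meromorphic in $\lambda\in\mathbb C$. It exists and is holomorphic near every $\lambda$ for which $1-\lambda T$ is injective.

Below, $\mathbb T=\mathbb R/\mathbb Z$, and "periodic" means $1$-periodic unless another period is named. An integral without limits is over $\mathbb T$ with respect to Lebesgue measure.

## 2. Unfolding the interval

**Lemma 1.** *There are an even analytic surjection $p:\mathbb T\to I$ and an odd analytic map $G:\mathbb R\to\mathbb R$ such that*
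$$f\circ p=p\circ G,\qquad G(t+1)=G(t)+m,\qquad G'>1,$$
*and such that the zeros of $p'$ are $0$ and $\frac12$, both simple.*

*Proof.* We begin with an observation.

$(*)$ *Let $a=b\circ\tau$, where $a,b$ are real analytic and $\tau$ is an increasing homeomorphism between intervals. If the critical points of $a$ and $b$ are nondegenerate and correspond under $\tau$, then $\tau$ is analytic and $\tau'>0$.*

At a regular point this is the inverse function theorem. At a critical point with value $v$, write locally $|a-v|=\alpha^2$ and $|b-v|=\beta^2$, with $\alpha,\beta$ analytic and $\alpha',\beta'>0$. Then $\alpha$ and $\beta\circ\tau$ have the same square and the same sign, so $\tau=\beta^{-1}\circ\alpha$.

*The lift.* Let $P(t)=-\cos2\pi t$, and define $t_j\in[0,\frac12]$ by $P(t_j)=c_j$. Both $f\circ P$ on $[t_{j-1},t_j]$ and $P$ on $[\frac{j-1}2,\frac j2]$ run strictly monotonically from $(-1)^j$ to $(-1)^{j+1}$. Hence
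$$f\circ P=P\circ F$$
for an increasing homeomorphism $F:[0,\frac12]\to[0,\frac m2]$ with $F(t_j)=\frac j2$. Extend $F$ to an odd map of $\mathbb R$ with $F(t+1)=F(t)+m$; the identity persists. The critical points of $f\circ P$ are the points $\pm t_j$ mod $1$, and they are nondegenerate. By $(*)$, $F$ is analytic and $F'>0$.

*Expansion.* Let $\tau=\omega^{-1}\circ P$. By $(*)$, $\tau$ restricts to an analytic diffeomorphism $[0,\frac12]\to I$. So, with $\eta$ the hyperbolic density of $U$, the formula $w=(\eta\circ\tau)\,|\tau'|$ defines a continuous, positive, even, periodic function. (Use one-sided derivatives on $\frac12\mathbb Z$.) On $[t_{j-1},t_j]$ we have $\tau=\psi_j\circ\tau\circ F$. Assumption A and Schwarz–Pick therefore give
$$w<(w\circ F)\,F'$$
on $[0,\frac12]$, and by symmetry on $\mathbb R$.

This strict inequality survives when we replace $w$ by a sufficiently close positive cosine polynomial and normalize it so that $\int w=1$. Then $H(t)=\int_0^tw$ is an odd analytic diffeomorphism with $H(t+1)=H(t)+1$, so it fixes $0$ and $\frac12$. Take $p=P\circ H^{-1}$ and $G=H\circ F\circ H^{-1}$. We have $G'\circ H=(w\circ F)F'/w>1$. ∎

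Note that $G(j/2)=mj/2$ for $j\in\mathbb Z$. We also write $G$ for the induced $m$-to-one map of $\mathbb T$.

## 3. The operator $1-T$ is invertible

Let $\gamma_k(t)=G^{-1}(t+k)$ for $0\le k<m$. Define two operators on periodic functions by
$$T\phi=\sum_k\phi\circ\gamma_k,\qquad Lu=\sum_k\gamma_k'\cdot(u\circ\gamma_k).$$
The chain rule and a change of variable give
$$(T\phi)'=L\phi',\qquad \int (Lu)\,\chi=\int u\,(\chi\circ G)\tag{1}$$
for differentiable $\phi$, continuous $u$ and bounded measurable $\chi$. In particular $\int Lu=\int u$.

**Lemma 2.** *If $u$ is analytic on $\mathbb T$, $Lu=u$, and $u$ has a zero, then $u\equiv0$.*

*Proof.* We have $|u|\le L|u|$. Both sides are continuous and have the same integral, so $|u|=L|u|$. Thus, if $u(t)=0$, then $u$ vanishes at all $m$ preimages of $t$. The zero set $Z\subset\mathbb T$ therefore satisfies $\#Z\ge m\,\#Z$. Being nonempty, it is infinite, and so $u\equiv0$. ∎

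For a strip $S=\{|\operatorname{Im}z|<\varepsilon\}$, let $E$ be the Banach space of functions
$$\phi(z)=\frac{h(z)}{\sin2\pi z},\qquad h\text{ bounded, holomorphic and periodic in }S,$$
with norm $\|\phi\|=\sup_S|h|$. Its elements have at most simple poles, at $0$ and $\frac12$ mod $1$. We shall use repeatedly that an analytic function on $\mathbb R$ with a period extends to a bounded holomorphic function on every sufficiently thin strip.

**Lemma 3.** *For every sufficiently thin strip $S$:*

(a) *$T$ is a compact operator on $E$;*

(b) *if $\phi\in E$ and $\phi-T\phi$ has no poles, then $\phi$ has no poles;*

(c) *$1-T$ is invertible on $E$.*

*Proof.* (a) We have
$$T\Big(\frac h{\sin2\pi z}\Big)=\frac1{\sin2\pi z}\sum_kq_k\cdot(h\circ\gamma_k),\qquad q_k(z)=\frac{\sin2\pi z}{\sin2\pi\gamma_k(z)}.$$
The real zeros of $\sin2\pi\gamma_k$ are simple, and they lie in $\frac12\mathbb Z$ because $G(\frac12\mathbb Z)\subset\frac12\mathbb Z$. So $q_k$ is analytic on $\mathbb R$.

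Both $q_k$ and $\gamma_k'$ have period $m$, and $0<\gamma_k'<1$ on $\mathbb R$. On a thin strip $S$, therefore, $q_k$ is bounded and holomorphic, and $|\gamma_k'|\le\kappa$ for some $\kappa<1$. Hence $\gamma_k$ maps $S$ into $\{|\operatorname{Im}z|\le\kappa\varepsilon\}$, which is a compact subset of $S$ modulo $\mathbb Z$. By Montel's theorem, $T$ is compact.

(b) By the chain rule, for $a\in\mathbb T$,
$$\operatorname{Res}_aT\phi=\sum_{b\in\mathbb T,\ G(b)=a}G'(b)\operatorname{Res}_b\phi .$$
So $T$ acts on the vector $(\operatorname{Res}_0\phi,\operatorname{Res}_{1/2}\phi)$ by the matrix
$$M=\begin{pmatrix}G'(0)&0\\0&G'(\frac12)\end{pmatrix}\ \ (m\text{ odd}),\qquad M=\begin{pmatrix}G'(0)&G'(\frac12)\\0&0\end{pmatrix}\ \ (m\text{ even}).$$
Since $G'>1$, the matrix $1-M$ is invertible. This proves (b).

(c) By Riesz's theorem it suffices to prove injectivity. Let $T\phi=\phi$. By (b), $\phi$ is analytic on $\mathbb T$. Let $g$ be the real or the imaginary part of $\phi|_{\mathbb T}$. Then $Tg=g$, so $Lg'=g'$. By Rolle's theorem $g'$ has a zero, and by Lemma 2 $g$ is constant. But then $g=Tg=mg$, so $g=0$. ∎

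## 4. Proof of the theorem

Lemma 3 has the following consequence.

$(**)$ *If $v$ is analytic on $\mathbb T$ and $\int v=0$, then $v=u-Lu$ for some $u$ analytic on $\mathbb T$ with $\int u=0$.*

Indeed, $v$ has a periodic primitive $V$, which lies in $E$ if $S$ is thin. By (c) and (b), $V=\phi-T\phi$ for some $\phi\in E$ without poles. Take $u=\phi'$.

**Existence.** Apply $(**)$ to $v=L\mathbf 1-\mathbf 1$, where $\mathbf 1$ is the constant function. Taking real parts, we may assume that $u$ is real. Then $\sigma=\mathbf 1+u$ is analytic, $L\sigma=\sigma$ and $\int\sigma=1$. By Lemma 2, $\sigma$ has no zero, so $\sigma>0$. By (1), $\sigma\,dt$ is a $G$-invariant probability measure. Its image $\rho$ under $p$ is $f$-invariant, and it is absolutely continuous because $p'$ has only two zeros.

**Uniqueness.** Let $D\subset I$ be a Borel set with $f^{-1}D=D$. Then $\chi=\mathbf 1_D\circ p$ satisfies $\chi\circ G=\chi$. For $n\ne0$, use $(**)$ to write $e^{2\pi int}=u-Lu$. By (1),
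$$\int\chi\,e^{2\pi int}\,dt=\int(\chi-\chi\circ G)\,u=0 .$$
So $\chi$ is constant almost everywhere. As $p$ is Lipschitz and onto, $D$ or its complement is Lebesgue null. Thus every absolutely continuous invariant probability measure of $f$ is ergodic. There cannot be two of them, since their average would not be ergodic.

**The susceptibility function.** Put $Y=\sigma\cdot(X\circ p)/p'$. The function $p'(t)/\sin2\pi t$ is analytic and nowhere zero on $\mathbb T$. Hence $Y\in E$ if $S$ is thin, and for every $A\in C^1(I)$ the functional
$$\ell_A(\phi)=\int\phi\cdot(A\circ p)'=\int\phi\,p'\cdot(A'\circ p)$$
is bounded on $E$. By the definition of $\rho$, we have $\int_IXA'\,d\rho=\ell_A(Y)$. Since $f\circ p=p\circ G$, the substitution $s=G(t)$ gives
$$\ell_{A\circ f}(\phi)=\int_0^1\phi(t)\,(A\circ p)'(G(t))\,G'(t)\,dt=\int_0^m\phi(G^{-1}(s))\,(A\circ p)'(s)\,ds=\ell_A(T\phi).$$
The $n$-th coefficient of $\Psi$ is therefore $\ell_{A\circ f^n}(Y)=\ell_A(T^nY)$. So the series converges for $|\lambda|<1/\|T\|$, and there
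$$\Psi(\lambda)=\ell_A\big((1-\lambda T)^{-1}Y\big).\tag{2}$$
By Lemma 3 and Riesz's theorem, the right side is meromorphic in $\mathbb C$ and holomorphic at $\lambda=1$. ∎

## 5. Complement: the poles in the closed unit disc

Ruelle's proof also locates the poles with $|\lambda|\le1$, although this is not part of his theorem. Formula (2) gives the same information.

**Proposition.** *In $|\lambda|\le1$, the only possible poles of $\Psi$ are simple poles at $f'(-1)^{-1/2}$ and, if $m$ is odd, at $f'(1)^{-1/2}$.*

*Proof.* As $G$ is odd, $T$ and $L$ commute with $t\mapsto-t$. Lemma 2, applied to $\sigma(t)-\sigma(-t)$, shows that $\sigma$ is even. So $Y$ is odd, and in (2) we may restrict $T$ to the odd functions in $E$. Fix $\lambda$ with $|\lambda|\le1$.

We claim that an odd solution of $\lambda T\phi=\phi$ without poles is zero. The function $u=\phi'$ satisfies $|u|\le|L^nu|\le L^n|u|$, and integration shows that equality holds. Hence $u(s)\overline{u(t)}\ge0$ whenever $G^n(s)=G^n(t)$ in $\mathbb T$ for some $n$. For fixed $t$ these points $s$ are dense, since $G'>1$, so the inequality holds for all $s$. As $\int u=0$, it follows that $u(t)=0$. Thus $\phi$ is an odd constant, which proves the claim.

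Consequently $1-\lambda T$ is injective on odd functions unless $1/\lambda$ is an eigenvalue of $M$. The nonzero eigenvalues of $M$ are the numbers $G'(b)$, where $b\in\{0,\frac12\}$ is fixed by $G$ in $\mathbb T$. Differentiating $p\circ G=f\circ p$ twice at such a point gives $G'(b)^2=f'(p(b))$. This locates the poles.

Finally, $M$ is diagonalizable. So if $\phi$ is odd and $(1-\lambda T)^2\phi=0$, then $(1-\lambda T)\phi$ has no poles, and it vanishes by the claim. There are thus no Jordan blocks, and the poles are simple. ∎
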